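# A Short Proof of the Discretisation Theorem for Markov Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-bounded reachability probabilities of a Markov automaton (MA) can be approximated by discretising time. Guck, Hatefi, Hermanns, Katoen and Timmer bound the error of $k$ steps of length $\delta$ by $1-e^{-\lambda k\delta}(1+\lambda\delta)^k$, where $\lambda$ is the largest exit rate. This paper gives a short, self-contained proof of their theorem. The discretised model is exactly the MA observed by a timer that restarts at every jump. The lower bound then follows from an inclusion of events, and the upper bound from a single integral. The proof covers all measurable policies, and minimal as well as maximal probabilities.

## 1. Introduction

Markov automata [1] combine nondeterministic choice, probabilistic branching and exponentially distributed delays. Guck et al. [3] study three objectives for them. Expected time and long-run average reduce exactly to standard problems on Markov decision processes (MDPs), and we do not treat them here. Timed reachability needs an approximation. The error bound for this approximation [3, Thm. 5.3] is the main technical theorem of their paper, and it is the theorem we prove. It remains in use, for instance in recent work on parametric MAs [2].

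Discretisation was developed for interactive Markov chains in [9] and carried over to MAs in [3, 4, 5]. These works start from a fixpoint characterisation by Volterra integral equations. The proof in [3, App. G] fixes a time grid and conditions on there being at most one jump in each cell. It takes five lemmas, with separate arguments for Markovian and probabilistic states.

The closest work to ours is by Quatmann, Junges and Katoen [8], who note that general policies call for a different proof strategy. They map timed paths to *digital paths*, transfer policies along this map, and compare the duration of a path with its number of digital steps. This gives the error bound for each policy separately. Digital paths, the transfer of policies (Lemma A.2 below, which we reprove) and the policy-wise form of the bound are due to them.

Our contribution is the way the error is estimated. We attach to the $j$-th digital step the real time $\theta_j$ at which it happens. An error requires a jump between $\theta_k$ and the deadline $b=k\delta$, and the whole estimate becomes

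$$
\Pr\big(\text{no jump in }(\theta_k,b]\big)\;\ge\;\mathbb E\big[e^{-\lambda(b-\theta_k)}\big]\;\ge\;e^{-\lambda b}(1+\lambda\delta)^k .
$$

The second inequality is an exponential-moment computation of a standard kind, in which each step contributes a factor of at least $1+\lambda\delta$. The initial state and the policy stay fixed throughout this estimate. We need no fixpoint characterisation, no residual policies and no recursion over the transitions of the MA.

*Organisation of the paper.* Section 2 fixes notation. Section 3 states the theorem and explains the idea behind it. Section 4 concludes. The complete proof is in Appendix A.

## 2. Preliminaries

### 2.1. Markov automata

As in [3], we consider closed MAs under maximal progress. An MA $\mathcal M$ then has a finite state space $S$, partitioned into *probabilistic* states $PS$ and *Markovian* states $MS$.

- Each $u\in PS$ has a finite, nonempty set $Act(u)$ of actions.
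- Each $u\in MS$ has an exit rate $E(u)>0$, and $Act(u)=\{\bot\}$ for a reserved symbol $\bot$.

For $\alpha\in Act(u)$, the successor distribution is $\mathbf P(u,\alpha,\cdot)$. Let $\lambda=\max_{u\in MS}E(u)$.

### 2.2. Paths

A path is a sequence

$$\pi=s_0\xrightarrow{\alpha_0,t_0}s_1\xrightarrow{\alpha_1,t_1}\cdots$$

with $\alpha_i\in Act(s_i)$, where $t_i=0$ if $s_i\in PS$ and $t_i>0$ if $s_i\in MS$. We write $\pi_i$ for its prefix with $i$ transitions. State $s_i$ is entered at time $t_0+\dots+t_{i-1}$. A *jump* is a transition labelled $\bot$, possibly a self-loop.

For $G\subseteq S$, let $V_G(\pi)\in[0,\infty]$ be the first time at which a state of $G$ is entered. The event of reaching $G$ by time $b$ is $\Diamond^{[0,b]}G=\{V_G\le b\}$.

### 2.3. Policies

A policy $D$ measurably assigns to each finite path a distribution over the actions of its last state. The class of all such policies is $GM$. A policy and an initial state $s$ determine a probability measure $\Pr_{s,D}$ on paths [6], as follows. Given $\pi_i$, the action $\alpha_i$ is drawn from $D(\pi_i)$, and then $s_{i+1}$ is drawn from $\mathbf P(s_i,\alpha_i,\cdot)$. If $s_i\in MS$, the delay is exponential and independent of the successor:

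$$
\Pr\nolimits_{s,D}\big(t_i>x,\ s_{i+1}=u'\mid\pi_i\big)=e^{-E(s_i)x}\,\mathbf P(s_i,\bot,u')\qquad(x\ge0). \tag{1}
$$

## 3. Timed reachability objectives

The quantity to be approximated is

$$p^{\mathcal M}_{\max}(s,\Diamond^{[0,b]}G)=\sup_{D\in GM}\Pr\nolimits_{s,D}(V_G\le b).$$

### 3.1. Discretisation

**Definition 3.1** (Discretised MA [3]). For $\delta>0$, the MDP $\mathcal M_\delta$ has the states and actions of $\mathcal M$. Its transition probabilities $\mathbf P_\delta$ agree with $\mathbf P$ on $PS$. For $u\in MS$,

$$
\mathbf P_\delta(u,\bot,u')=\big(1-e^{-E(u)\delta}\big)\,\mathbf P(u,\bot,u')+e^{-E(u)\delta}\,\mathbf 1_{\{u'=u\}} .
$$

Paths of $\mathcal M_\delta$ carry no delays, and only $\bot$-steps count as time. Thus $\Diamond^{[0,k]}G$ is the set of paths of $\mathcal M_\delta$ that reach $G$ after at most $k$ steps labelled $\bot$.

Let $TA$ be the class of time-abstract policies, that is, the history-dependent randomised policies of $\mathcal M_\delta$. Write $\Pr^\delta_{s,D'}$ for the path measure of $D'\in TA$, and put

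$$p^{\mathcal M_\delta}_{\max}(s,\Diamond^{[0,k]}G)=\sup_{D'\in TA}\Pr\nolimits^\delta_{s,D'}(\Diamond^{[0,k]}G).$$

The values $p_{\min}$ are defined with infima.

**Theorem 3.2** ([3, Thm. 5.3]). *Let $\mathcal M$ be an MA, $G\subseteq S$, $\delta>0$, $k\in\mathbb N$ and $b=k\delta$. For every $s\in S$,*

$$
p^{\mathcal M_\delta}_{\max}(s,\Diamond^{[0,k]}G)\;\le\;p^{\mathcal M}_{\max}(s,\Diamond^{[0,b]}G)\;\le\;p^{\mathcal M_\delta}_{\max}(s,\Diamond^{[0,k]}G)+1-e^{-\lambda b}(1+\lambda\delta)^k .
$$

*The same inequalities hold for $p_{\min}$.*

In [3], the bound $b$ is rational and $\mathcal M$ is non-Zeno. The proof below uses neither assumption.

### 3.2. Observing an MA at ticks

Consider a timer that ticks after $\delta$ time units or at the next jump, whichever comes first, and then restarts.

**Definition 3.3** (Ticks). The *ticks* of an infinite path are

$$\theta_0=0,\qquad\theta_{j+1}=\theta_j+\min(X_j,\delta),$$

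where $X_j\in(0,\infty]$ is the time from $\theta_j$ to the first jump strictly after $\theta_j$. If there is no such jump, $X_j=\infty$.

Recording one $\bot$-step per tick gives a path of $\mathcal M_\delta$.

**Definition 3.4** (Digital path, after [8]). For a finite or infinite path $\pi$, the path $\pi^\delta$ is obtained by replacing each jump $u\xrightarrow{\bot,t}u'$ with $\lceil t/\delta\rceil-1$ loops $u\xrightarrow{\bot}u$ followed by $u\xrightarrow{\bot}u'$. Probabilistic transitions are kept, without their zero delays.

For example, let $\delta=1$ and suppose that $s_0$ jumps to $s_1$ at time $0.4$, and $s_1$ jumps to $s_2$ at time $2.7$. Then $\theta_1,\dots,\theta_4$ are $0.4,\ 1.4,\ 2.4,\ 2.7$, and the digital path begins $s_0\to s_1\to s_1\to s_1\to s_2$.

By memorylessness, $\pi^\delta$ moves with exactly the probabilities $\mathbf P_\delta$. So $\mathcal M_\delta$ computes the probability of reaching $G$ by the random deadline $\theta_k$. Since $\theta_k\le b$, this is a lower bound. The two deadlines give the same outcome unless a jump falls between them.

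**Example 3.5.** Take the Markovian chain $s\Rightarrow u\Rightarrow v$ with a self-loop at $v$, all rates equal to $\lambda$, and $k=1$.

For $G=\{v\}$, the discretised value is $0$ and the true value is $1-e^{-\lambda\delta}(1+\lambda\delta)$. The upper bound is therefore attained.

For $G=\{u\}$, the discretised value is $1-e^{-\lambda\delta}=\Pr(V_G\le\theta_1)$. The probability of reaching $G$ by time $\delta$, conditional on at most one jump in $[0,\delta]$, is the strictly smaller number $\lambda\delta/(1+\lambda\delta)$. Hence conditioning on a fixed grid, as in [3, Lemma G.1], does not describe $\mathcal M_\delta$ exactly.

## 4. Conclusion

The discretised MA is the original MA observed at its ticks. Both halves of the discretisation theorem follow from comparing the $k$-th tick with the deadline. This also explains the error term: $(1+\lambda\delta)^k$ is a lower bound on $\mathbb E[e^{\lambda\theta_k}]$ that holds under every policy.

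## Appendix A. Proof of Theorem 3.2

Fix $s\in S$. For $D\in GM$, abbreviate $\Pr_{s,D}$ to $\Pr$ and write $\mathbb E$ for its expectation. We write $h\preceq\pi^\delta$ if $h$ is a prefix of $\pi^\delta$.

A delay of length $t>0$ starts at a tick. It produces $\lceil t/\delta\rceil$ further ticks, at the offsets $\delta,2\delta,\dots$ below $t$ and at $t$ itself. Hence, if $\pi_i^\delta$ has $j$ steps labelled $\bot$, then $s_i$ is entered at time $\theta_j$. The ticks increase strictly and inserted loops visit no new states, so

$$
\pi^\delta\in\Diamond^{[0,k]}G\iff V_G(\pi)\le\theta_k. \tag{2}
$$

The first lemma says that delays are memoryless at ticks.

**Lemma A.1.** *Let $D\in GM$, and let $h$ be a finite path of $\mathcal M_\delta$ that has $j$ steps labelled $\bot$ and ends in $u\in MS$. Conditional on $h\preceq\pi^\delta$ and on $\theta_j$, the time $X_j$ is exponential with rate $E(u)$, and the target of the next jump is independent of $X_j$ with distribution $\mathbf P(u,\bot,\cdot)$.*

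*Proof.* Split $\{h\preceq\pi^\delta\}$ according to which transition of $\pi$ produces the step after $h$, and how many of its loops lie in $h$. This gives the disjoint events

$$\{h\text{ is }\pi_i^\delta\text{ followed by }m\text{ loops at }u\}\cap\{t_i>m\delta\},\qquad i,m\ge0 .$$

On such an event, $X_j=t_i-m\delta$. Both the first condition and $\theta_j=t_0+\dots+t_{i-1}+m\delta$ depend only on $\pi_i$. By (1),

$$\Pr\big(t_i-m\delta>x,\ s_{i+1}=u'\mid\pi_i,\ t_i>m\delta\big)=e^{-E(u)x}\,\mathbf P(u,\bot,u').$$

The right-hand side does not depend on $i$, $m$ or $\pi_i$, which proves the claim. ∎

Say that $D\in GM$ and $D'\in TA$ *match* if $\pi^\delta$ has distribution $\Pr^\delta_{s,D'}$ under $\Pr_{s,D}$. The next lemma is the transfer of policies from [8]. Defining a policy by conditional probabilities is a classical device; see [7, §5.5].

**Lemma A.2.** *Every policy in $GM$ matches one in $TA$, and conversely.*

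*Proof.* Given $D\in GM$, let $D'(h)$ be the conditional distribution of the action following $h$ in $\pi^\delta$, given $h\preceq\pi^\delta$. If this event is null, choose $D'(h)$ arbitrarily.

Given $h\preceq\pi^\delta$ with last state $u$, and given the next action $\alpha$, the next state has distribution $\mathbf P_\delta(u,\alpha,\cdot)$:

- If $u\in PS$, the step is a transition of $\pi$, whose target has this distribution whatever the history.
- If $u\in MS$, apply Lemma A.1. With probability $e^{-E(u)\delta}$ we have $X_j>\delta$, and the step is an inserted loop. Otherwise its target has distribution $\mathbf P(u,\bot,\cdot)$.

By the chain rule, each finite prefix has the probability prescribed by $\Pr^\delta_{s,D'}$. So $D$ and $D'$ match.

Conversely, given $D'\in TA$, put $D(\pi_i)=D'(\pi_i^\delta)$. This policy is measurable, because $\pi_i\mapsto\pi_i^\delta$ is a measurable map into a countable set. Every prefix of $\pi^\delta$ that ends in $PS$ has the form $\pi_i^\delta$, and there is no choice in $MS$. The construction above therefore returns $D'$ on all prefixes of positive probability, so $D$ and $D'$ match. ∎

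**Lemma A.3.** *For every $D\in GM$, the probability that no jump occurs in $(\theta_k,b]$ is at least $e^{-\lambda b}(1+\lambda\delta)^k$.*

*Proof.* For each $j$, either $X_j=\infty$ or $\pi^\delta$ has exactly one prefix $h$ as in Lemma A.1. All rates are at most $\lambda$, so

$$\Pr(X_j>x\mid\theta_j)\ge e^{-\lambda x}\qquad(x\ge0). \tag{3}$$

Consequently,

$$
\mathbb E\big[e^{\lambda\min(X_j,\delta)}\,\big|\,\theta_j\big]=1+\int_0^\delta\lambda e^{\lambda x}\Pr(X_j>x\mid\theta_j)\,\mathrm dx\;\ge\;1+\lambda\delta .
$$

Multiplying by $e^{\lambda\theta_j}$ and taking expectations gives $\mathbb E[e^{\lambda\theta_{j+1}}]\ge(1+\lambda\delta)\,\mathbb E[e^{\lambda\theta_j}]$. Hence $\mathbb E[e^{\lambda\theta_k}]\ge(1+\lambda\delta)^k$. Since $\theta_k\le k\delta=b$, we may apply (3) with $j=k$ and $x=b-\theta_k$:

$$
\Pr(X_k>b-\theta_k)\;\ge\;\mathbb E\big[e^{-\lambda(b-\theta_k)}\big]\;\ge\;e^{-\lambda b}(1+\lambda\delta)^k. \qquad∎
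$$

*Proof of Theorem 3.2.* Let $D$ and $D'$ match. By (2),

$$\Pr\nolimits^\delta_{s,D'}(\Diamond^{[0,k]}G)=\Pr(V_G\le\theta_k).$$

Since $\theta_k\le b$, it follows that

$$
\Pr\nolimits_{s,D}(\Diamond^{[0,b]}G)-\Pr\nolimits^\delta_{s,D'}(\Diamond^{[0,k]}G)=\Pr(\theta_k<V_G\le b).
$$

States are entered only at time $0$ or at the time of a jump, so the event on the right requires a jump in $(\theta_k,b]$. By Lemma A.3, the difference lies between $0$ and $1-e^{-\lambda b}(1+\lambda\delta)^k$.

By Lemma A.2, the matching pairs cover all of $GM$ and all of $TA$. Taking suprema over these pairs proves the claim for $p_{\max}$, and taking infima proves it for $p_{\min}$. ∎
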